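# Cut-Set Bounds for Causal Relay Networks from Jensen's Inequality

Claude

*Autonomous unpublished manuscript*

### Abstract

In this paper, we give a short proof of the cut-set bound of Baik and Chung for causal discrete-memoryless relay networks (DMRNs), in which some relays may use the current received symbol. We run a given code over an auxiliary channel that carries nothing across the cut, and we compare the two probabilities of correct decoding by one application of Jensen's inequality. The argument needs no Fano inequality, Markov chain, or inequality between mutual informations. The empty cut supplies the required form of the joint distribution. The same calculation shows that the probability of correct decoding decays exponentially outside the bound. The second bound of Baik and Chung, for causal relays without messages, follows in a few more lines.

## I. Introduction

The relay channel goes back to van der Meulen [1]. Its cut-set bound is due to Cover and El Gamal [2], and the version for general networks can be found in [3]. These bounds require each relay to act on past received symbols only. In [4], El Gamal, Hassanpour, and Mammen showed that the classical bound can fail without this delay. In [5], Baik and Chung considered networks with both kinds of relays and proved two cut-set bounds, a general one and a tighter one for causal relays without messages. Fong and Yeung recovered the general bound from a bound for networks with zero-delay nodes [6], and Kramer obtained it by weakening a bound for networks with in-block memory [7]. For networks without causal relays, Fong and Tan showed by the method of types that the cut-set bound is an exponential strong converse [8]. Kosut and Kliewer reached the same conclusion through a causal blowing-up lemma [9].

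In this paper, we prove both bounds of [5] from first principles. Our ingredients come from work on strong converses. Comparison with a useless channel is the idea of the meta-converse [10], and Fong and Tan used auxiliary channels for networks in [11]. Conditioning on correct decoding is due to Gu and Effros [12]. Tyagi and Watanabe [13], following Oohama, combined it with a divergence penalty, and our penalty is the one in the exponent of Dueck and Körner [14]. The closest earlier argument is that of [8]. What we add is that a single distribution, the average law of a time slot given correct decoding, defines suitable auxiliary channels for all cuts at once. With this choice, the converse becomes one four-step inequality.

Section II fixes the model. Section III states the bounds and compares our proof with earlier ones, Section IV works out two small networks, and Section V concludes. The proofs are in the appendices.

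## II. Model

We use the model of [5]. There are $K$ nodes with finite input and output alphabets $\mathcal X_k$ and $\mathcal Y_k$. The nodes in $\mathcal N_0=[1:r]$ are causal, and those in $\mathcal N_1=[r+1:K]$ are strictly causal. The symbols $Z=(X_{[1:K]},Y_{[1:K]})$ of one time slot are generated in the order

$$X_{\mathcal N_1},\ Y_1,\ X_1,\ Y_2,\ X_2,\ \ldots,\ Y_r,\ X_r,\ Y_{\mathcal N_1}. \tag{1}$$

A channel specifies a conditional pmf for each output given the symbols that precede it. We write their product as

$$W(z)=W_*(y_{\mathcal N_1}|x_{[1:K]},y_{\mathcal N_0})\prod_{j=1}^{r}W_j(y_j|x_{\mathcal N_1},x_{[1:j-1]},y_{[1:j-1]}). \tag{2}$$

We call a pmf of $Z$ *admissible* if it has the form

$$W(z)\,p(x_{\mathcal N_1})\prod_{j=1}^{r}p(x_j|x_{\mathcal N_1},x_{[1:j-1]},y_{[1:j]}). \tag{3}$$

In a code of length $n$, the message $M_{jk}$ from node $j$ to node $k$ is uniform on $\lceil 2^{nR_{jk}}\rceil$ values, with $R_{kk}=0$. The messages are independent. The input $x_{ki}$ of node $k$ at time $i$ is a function of that node's messages and of $y_k^i$ if $k\in\mathcal N_0$, or of $y_k^{i-1}$ if $k\in\mathcal N_1$. Node $k$ decodes from $y_k^n$, and we also allow it to use its own messages. The joint law of the messages $m$ and the slots $z^n=(z_1,\ldots,z_n)$ is

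$$P(m,z^n)=P(m)\,e(m,z^n)\prod_{i=1}^nW(z_i), \tag{4}$$

where $e$ is the indicator that every input agrees with its encoder.

Let $\mathcal C$ be the event that all messages are decoded correctly, and let $P_c=P(\mathcal C)$. The rates are achievable if $P_c\to1$ along some sequence of codes. Logarithms are to base 2.

For a cut $\mathcal S\subseteq[1:K]$, let

$$R(\mathcal S)=\sum_{j\in\mathcal S,\,k\in\mathcal S^c}R_{jk}.$$

Put $\mathcal U=\mathcal S\cap\mathcal N_0$, $\mathcal V=\mathcal S\cap\mathcal N_1$, $\mathcal V^c=\mathcal N_1\setminus\mathcal V$, and $\mathcal U^c=\mathcal N_0\setminus\mathcal U=\{l_1<\cdots<l_t\}$. The symbols preceding $Y_{l_j}$ in (1) split into those at nodes of $\mathcal S$ and those at nodes of $\mathcal S^c$. These are, respectively,

$$
\begin{aligned}
F_j&=\big(X_{\mathcal V},\,X_{[1:l_j-1]\setminus\{l_1,\ldots,l_{j-1}\}},\,Y_{[1:l_j-1]\setminus\{l_1,\ldots,l_{j-1}\}}\big),\\
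G_j&=\big(X_{\mathcal V^c},\,X_{l_1},\ldots,X_{l_{j-1}},\,Y_{l_1},\ldots,Y_{l_{j-1}}\big).
\end{aligned}
$$

## III. Main Results

*A. The general bound*

The following is Theorem 1 of [5].

*Theorem 1:* If the rates $R_{jk}$ are achievable, there is an admissible pmf $p$ such that, for every cut $\mathcal S$,

$$R(\mathcal S)\le B_{\mathcal S}(p)\triangleq\sum_{j=1}^{t}I(F_j;Y_{l_j}|G_j)+I(X_{\mathcal S},Y_{\mathcal U};Y_{\mathcal V^c}|X_{\mathcal S^c},Y_{\mathcal U^c}). \tag{5}$$

*Proof:* The proof is in Appendix A. ∎

The proof also gives the following at no extra cost.

*Corollary 1:* If no admissible pmf satisfies (5) for all cuts, there is a constant $\Phi>0$ such that every code with these rates, of any length $n$, has $P_c\le2^{-n\Phi}$.

*Proof:* Take $\Phi=\Phi(R)$ from (11). Appendix A shows that $P_c\le 2^{-n\Phi(R)}$, and that $\Phi(R)\le0$ implies (5) for some admissible pmf and all cuts. ∎

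*B. The bound with auxiliary random variables*

The next statement is Theorem 2 of [5] when the causal relays have no messages, since $R(\mathcal S)$ is then a sum over $j\in\mathcal V$ and $k\in\mathcal S^c$. As in Kramer's bound [7], that restriction is unnecessary.

*Theorem 2:* If the rates $R_{jk}$ are achievable, there are a pmf $p(u_{\mathcal N_0},x_{\mathcal N_1})$ on finite alphabets and functions $x_k=x_k(y_k,u_k)$, $k\in\mathcal N_0$, with the following property. Under the joint law $p(u_{\mathcal N_0},x_{\mathcal N_1})W(z)$, with $x_{\mathcal N_0}$ given by these functions, every cut satisfies

$$R(\mathcal S)\le\sum_{j=1}^{t}I(F_j;Y_{l_j}|U_{\mathcal U^c},G_j)+I(X_{\mathcal V},U_{\mathcal U};Y_{\mathcal V^c}|U_{\mathcal U^c},Y_{\mathcal U^c},X_{\mathcal V^c}). \tag{6}$$

*Proof:* The proof is in Appendix B. ∎

*C. Comparison with earlier proofs*

The proof of Theorem 1 in [5] starts from Fano's inequality and expands a mutual information over time and over the causal relays. It then removes the messages and the past by two families of Markov chains, and a time-sharing variable by two more. The proof in [6] likewise rests on preliminary results about Markov chains. The derivation in [7] first proves a cut-set bound for code functions and then weakens it twice, using a further Markov chain each time.

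Appendix A avoids these steps because it compares the law (4) with another law of the same form. The encoders and messages cancel in the likelihood ratio. The logarithm of what remains is a sum of one fixed function over the slots, so its expectation is already a single-letter quantity. We also never verify that a code induces an admissible pmf, since admissibility comes from the inequality for $\mathcal S=\emptyset$.

We do not claim the bounds themselves as new. Corollary 1 could also be obtained by combining the results of [7] and [8].

## IV. Examples

We display the auxiliary channels $q_{\mathcal S}$, defined in (7) below, for two small networks.

*A. Causal relay channel*

With the customary labels 1, 2, and 3 for the source, relay, and destination, a slot is generated in the order $X_1,Y_2,X_2,Y_3$. The auxiliary channels are

$$
\begin{aligned}
q_\emptyset&=p(y_2|x_1)\,p(y_3|x_1,x_2,y_2),\\
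q_{\{1\}}&=p(y_2)\,p(y_3|x_2,y_2),\\
q_{\{1,2\}}&=p(y_2|x_1)\,p(y_3).
\end{aligned}
$$

Under either of the last two, the destination can only guess the message. The expected logarithms of $q_\emptyset/q_{\{1\}}$ and $q_\emptyset/q_{\{1,2\}}$ are

$$I(X_1;Y_2)+I(X_1;Y_3|X_2,Y_2)\qquad\text{and}\qquad I(X_1,X_2,Y_2;Y_3),$$

which are the two cut values in (5).

*B. Point-to-point channel*

Here $q_\emptyset=p(y|x)$ and $q_{\{1\}}=p(y)$, and (11) becomes

$$\Phi(R)=\min_p\Big\{D(p_{Y|X}\|W|p_X)+\max\{0,\,R-I(X;Y)\}\Big\}.$$

This is the exact exponent of correct decoding above capacity [14].

## V. Conclusion

We derived the cut-set bound for causal DMRNs by comparing a code's performance on the true channel with its performance on a channel severed at the cut. One use of Jensen's inequality gave the rate constraints, the form of the joint distribution, and an exponential strong converse.

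## Appendix A: Proof of Theorem 1

**The severed channel.** Let $\mathcal P$ be the set of all pmfs on $\{z:W(z)>0\}$. Fix $p\in\mathcal P$ and a cut $\mathcal S$. In (1), split $Y_{\mathcal N_1}$ into $Y_{\mathcal V^c}$ followed by $Y_{\mathcal V}$, so that each output $A$ in the list $Y_1,\ldots,Y_r,Y_{\mathcal V^c},Y_{\mathcal V}$ lies on one side of the cut. Let $A^-$ denote the symbols preceding $A$ in the slot, and let $A^-_{\mathcal S^c}$ denote those among them at nodes of $\mathcal S^c$. Define the channel

$$q_{\mathcal S}(z)=\prod_{A\text{ at }\mathcal S^c}p(a|a^-_{\mathcal S^c})\prod_{A\text{ at }\mathcal S}p(a|a^-), \tag{7}$$

where conditional pmfs given null events are chosen arbitrarily.

On the support of $p$, we have $q_{\mathcal S}>0$. There we also have $q_\emptyset=\prod_Ap(a|a^-)$, however $Y_{\mathcal N_1}$ is split. The factors at $\mathcal S$ therefore cancel in $q_\emptyset/q_{\mathcal S}$, and

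$$\mathbb E_p\log\frac{q_\emptyset}{q_{\mathcal S}}=\sum_{A\text{ at }\mathcal S^c}\mathbb E_p\log\frac{p(A|A^-)}{p(A|A^-_{\mathcal S^c})}=B_{\mathcal S}(p). \tag{8}$$

Indeed, the terms for $A=Y_{l_1},\ldots,Y_{l_t},Y_{\mathcal V^c}$ are, by definition, the mutual informations in (5).

Let $\hat p$ be the admissible pmf (3) formed from the input conditionals of $p$. Factoring $p$ in the order (1) gives $p/\hat p=q_\emptyset/W$ on the support of $p$, so

$$\Delta(p)\triangleq\mathbb E_p\log\frac{q_\emptyset}{W}=D(p\|\hat p). \tag{9}$$

Thus $\Delta(p)\ge0$, with equality only if $p$ is admissible.

**The inequality.** Given a code with $P_c>0$, choose

$$p(z)=\frac1n\sum_{i=1}^nP(Z_i=z\,|\,\mathcal C).$$

This pmf lies in $\mathcal P$ and does not depend on the cut. Let $Q$ be the law of the same code run over $q_{\mathcal S}$, that is, (4) with $q_{\mathcal S}$ in place of $W$. Then

$$
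\begin{aligned}
2^{-nR(\mathcal S)}&\overset{(a)}{\ge}Q(\mathcal C)\\
&\overset{(b)}{\ge}P_c\;\mathbb E_P\Big[\prod_{i=1}^n\frac{q_{\mathcal S}(Z_i)}{W(Z_i)}\,\Big|\,\mathcal C\Big]\\
&\overset{(c)}{\ge}P_c\;2^{\,n\,\mathbb E_p\log(q_{\mathcal S}/W)}\\
&\overset{(d)}{=}P_c\;2^{\,n(\Delta(p)-B_{\mathcal S}(p))},
\end{aligned}
\tag{10}
$$

where $(a)$ is Lemma 1 below, $(b)$ holds because the product equals $Q/P$ wherever $P>0$, $(c)$ is Jensen's inequality for $s\mapsto2^s$ together with the definition of $p$, and $(d)$ follows from (8) and (9).

**Conclusion.** Since one $p$ satisfies (10) for all cuts,

$$\Phi(R)\triangleq\min_{p\in\mathcal P}\,\max_{\mathcal S}\big\{R(\mathcal S)+\Delta(p)-B_{\mathcal S}(p)\big\}\le\frac1n\log\frac1{P_c}. \tag{11}$$

The minimum exists because $\mathcal P$ is compact and both $B_{\mathcal S}$ and $\Delta(p)=-\sum_AH(A|A^-)-\mathbb E_p\log W$ are continuous on it.

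For achievable rates, (11) gives $\Phi(R)\le0$. As $\Phi$ is continuous, the same holds for limits of achievable rates. Let $p^*$ attain the minimum. Since $R(\emptyset)=B_\emptyset=0$, the empty cut gives $\Delta(p^*)\le0$, so $\Delta(p^*)=0$ and $p^*$ is admissible. The other cuts then give $R(\mathcal S)\le B_{\mathcal S}(p^*)$. ∎

*Lemma 1:* Any code run over $q_{\mathcal S}$ has $Q(\mathcal C)\le2^{-nR(\mathcal S)}$.

*Proof:* Apart from $P(m)$, the law $Q$ is a product of one conditional pmf for each input and each output, taken in order of generation. The factors of the symbols at $\mathcal S^c$ involve only symbols at $\mathcal S^c$ and messages originating in $\mathcal S^c$. For inputs this holds because an encoder uses only its own node's data, and for outputs it holds by (7).

Sum out the symbols at $\mathcal S$ from last to first. When its turn comes, each occurs only in its own factor, which sums to one. What remains is $P(m)$ times a function of the symbols at $\mathcal S^c$ and the messages originating in $\mathcal S^c$. Hence the tuple $(M_{jk})_{j\in\mathcal S,k\in\mathcal S^c}$ is independent of these variables, and so of its estimate. It is uniform on at least $2^{nR(\mathcal S)}$ values, which proves the claim. ∎

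*Remark 1:* Finite alphabets are the usual convention, and they allow an exact limiting pmf. For countable alphabets, take $p$ to be the time average without conditioning on $\mathcal C$. Then each output has its channel factor as its conditional law, so $p$ is admissible, and (8) gives $D(P\|Q)=nB_{\mathcal S}(p)$. Data processing applied to the indicator of $\mathcal C$, together with Lemma 1, yields $B_{\mathcal S}(p)\ge P_cR(\mathcal S)-1/n$ for all cuts. This is the conclusion that the argument of [5] reaches at length $n$.

## Appendix B: Proof of Theorem 2

We use Shannon strategies [15], which were applied to relays without delay in [4] and [7].

For $k\in\mathcal N_0$, let $u_k$ range over the finite set of maps $\mathcal Y_k\to\mathcal X_k$, and set $x_k(y_k,u_k)=u_k(y_k)$. Before slot $i$, node $k$ knows the map $u_{ki}$ that its encoder will apply to $y_{ki}$, since this map depends only on its messages and $y_k^{i-1}$. Regard $u_{ki}$ as its input. The code then becomes a code, with the same rates and the same $P_c$, for a network without causal relays. That network has inputs $(u_{\mathcal N_0},x_{\mathcal N_1})$, and its channel is $W(z)$ evaluated at $x_k=u_k(y_k)$, $k\in\mathcal N_0$.

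Theorem 1 for this network gives a pmf $p(u_{\mathcal N_0},x_{\mathcal N_1})$ such that, for every cut,

$$
\begin{aligned}
R(\mathcal S)&\le I(X_{\mathcal V},U_{\mathcal U};Y_{\mathcal U^c},Y_{\mathcal V^c}|U_{\mathcal U^c},X_{\mathcal V^c})\\
&=\sum_{j=1}^{t}I(X_{\mathcal V},U_{\mathcal U};Y_{l_j}|U_{\mathcal U^c},G_j)+I(X_{\mathcal V},U_{\mathcal U};Y_{\mathcal V^c}|U_{\mathcal U^c},Y_{\mathcal U^c},X_{\mathcal V^c}).
\end{aligned}
$$

The equality is the chain rule, where the inputs $X_l=U_l(Y_l)$ for $l=l_1,\ldots,l_{j-1}$ have been added to the conditioning that already determines them. Finally,

$$I(X_{\mathcal V},U_{\mathcal U};Y_{l_j}|U_{\mathcal U^c},G_j)\overset{(a)}{\le}I(F_j,U_{\mathcal U};Y_{l_j}|U_{\mathcal U^c},G_j)\overset{(b)}{=}I(F_j;Y_{l_j}|U_{\mathcal U^c},G_j),$$

where $(a)$ holds because $F_j$ contains $X_{\mathcal V}$, and $(b)$ holds because the law of $Y_{l_j}$ given $(U_{\mathcal N_0},F_j,G_j)$ is $W_{l_j}$, which depends only on $(F_j,G_j)$. This proves (6). ∎
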